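\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\#_2(S^1\times S^2)}

\begin{document}

\title[The square knot and Property 2R]
{The square knot and Property 2R:\\ a shorter classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf and Scharlemann determined, up to handle slides, the knots whose union
with the square knot has $0$-framed surgery $\Y$. Their argument rests on two
papers of Scharlemann and Thompson. We give a short proof of the whole result,
starting from two theorems of Gabai on Dehn filling and from Haken's lemma.

The main simplification comes from drilling out two parallel copies of a
compressing curve. Gabai's theorem on the Thurston norm then applies directly.
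Scharlemann's theorem on reducing surgeries is no longer needed, and satellite
knots require no separate treatment.
\end{abstract}

\maketitle

\section{Introduction: The square knot and its monodromy}

By Gabai's Property R theorem \cite{Ga2}, the unknot is the only knot in $S^3$
with a surgery to $S^1\times S^2$. The Generalized Property R Conjecture
predicts that an $n$-component framed link with surgery $\#_n(S^1\times S^2)$
can be taken to the unlink by handle slides. A knot has \emph{Property 2R} if
this holds for each two-component link containing it. Gompf and Scharlemann
\cite{GS} proposed the square knot $Q$ as a knot that fails Property 2R, and
they classified the links that have to be considered. (For recent work on these
links see \cite{Di}.)

Their classification is phrased in terms of the monodromy of $Q$. Let $M$ be
the result of $0$-framed surgery on $Q$. It is a surface bundle over the circle,
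and its fiber $F$ is the genus two Seifert surface $F_-$ of $Q$, capped off by a
small disk. If $F$ is drawn as two spheres joined by three tubes, the monodromy
is
\[ h=\rho\sigma=\sigma\rho, \]
where $\rho$ is the rotation of order three that permutes the tubes and $\sigma$
is the hyperelliptic involution; see \cite[Section 10.I]{Ro} and
\cite[Section 2]{GS}. The quotient map $p:F\to F/\rho=S^2$ has four branch
points. Their complement is denoted $P$, and a simple closed curve in $P$ is
\emph{essential} if it has two branch points on each side.

\begin{thm}[{Gompf--Scharlemann \cite[Corollary 2.5]{GS}}]\label{thm:main}
For a knot $V\subset S^3-Q$ the following are equivalent.
\begin{enumerate}
\item The $0$-framed surgery on $Q\cup V$ is $\Y$.
\item Isotopies and handle slides over $Q$ take $V$ to a curve in $F_-$ that $p$
maps homeomorphically onto an essential simple closed curve in $P$.
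\end{enumerate}
\end{thm}

The original proof is spread over three papers, the last two of which were
merged into \cite{GST}. In \cite{ST1}, Scharlemann and Thompson move $V$ into a
fiber. Besides two theorems of Gabai, they use Scharlemann's theorem on reducing
surgeries \cite{Sc}, a reduction to non-satellite knots, and three lemmas showing
that one curve compresses at both ends of a surgered product. In \cite{ST2}, a
case analysis of weakly reducible Heegaard splittings makes $V$ disjoint from
$h(V)$. Finally \cite{GS} finds the curves with this property and computes their
framings by means of an orientation-reversing symmetry. Ni \cite{Ni} later
strengthened the main theorem of \cite{ST1} by a different sutured manifold
argument, and Meier and Zupan \cite{MZ} studied the corresponding links for
generalized square knots.

We keep these three stages, and shorten each. The new idea is in Lemma
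\ref{lemma:drill}, which replaces the appeal to \cite{Sc} and the lemmas around
it by one application of Gabai's theorem to a link complement. In Section
\ref{sect:heegaard} a single disk replaces the case analysis. In Section
\ref{sect:square} the surgered manifold is recognized directly, so that the
framing needs no computation. The proof assumes none of the lemmas or theorems
of \cite{GS,ST1,ST2}. Apart from textbook facts about surfaces and
$3$-manifolds, it uses only Theorems \ref{thm:filling}, \ref{thm:solid} and
\ref{thm:haken} below.

All manifolds are orientable. A \emph{curve} is a simple closed curve, and it is
\emph{non-trivial} in a surface if it bounds no disk there. We write $\eta(V)$
for an open tubular neighborhood of a knot $V\subset Z$, and $Z_V$ for the
result of a given non-trivial surgery on $V$. By the loop theorem, a two-sided
surface compresses if and only if some component fails to be $\pi_1$-injective.
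In particular, since $\pi_1(\Y)$ is free, every closed orientable surface of
positive genus in $\Y$ compresses.

\section{How two extra curves help to level a knot}\label{sect:level}

Let $X$ be a compact irreducible $3$-manifold whose boundary is a non-empty
union of tori. For a properly embedded oriented surface $S$, let $\chi_-(S)$ be
the sum of $-\chi$ over the components with $\chi<0$. The Thurston norm
$x(\alpha)$ of $\alpha\in H_2(X,\bdd X)$ is the least value of $\chi_-$ on a
representative. It satisfies the triangle inequality \cite{Th}. Call $S$
\emph{taut} if it is incompressible, realizes the norm of its class, and has no
null-homologous union of components.

Every non-zero class has a taut representative. After capping off with annuli,
we may take it to miss each boundary torus on which the boundary of the class
vanishes. Homologous surfaces that miss a boundary torus remain homologous when
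that torus is filled, because their difference is a multiple of the torus.

\begin{thm}[{Gabai \cite[Corollary 2.4]{Ga1}}]\label{thm:filling}
Let $X$ be as above, and let $S\subset X$ be a taut surface that misses a
component $T$ of $\bdd X$. For all slopes on $T$ with at most one exception, $S$
is incompressible and norm minimizing in the filled manifold.
\end{thm}

There is no atoroidality hypothesis in this statement. We will use it as
follows: \emph{if a taut surface in the irreducible exterior of $V\subset Z$
misses $\bdd\eta(V)$ and compresses in $Z_V$, then it is incompressible and norm
minimizing in $Z$.}

\begin{thm}[{Gabai \cite[Theorem 1.1]{Ga3}}]\label{thm:solid}
Let $V$ be a knot in a solid torus $U$, not contained in a ball. Then either
$U_V$ is a solid torus and $V$ is a closed braid, or $U_V$ has a closed summand
with finite non-trivial first homology, or $U_V$ is irreducible with
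incompressible boundary.
\end{thm}

Now let $G$ be a compact connected surface and $V$ a knot in the interior of
$G\times I$, where $I=[0,1]$. Suppose $d\subset G$ is a non-trivial curve such
that $d\times\{0\}$ bounds a disk in $(G\times I)_V$. Killing $V$ in
$\pi_1(G\times I)$ gives the same group as killing the dual knot in
$\pi_1((G\times I)_V)$, so $d$ lies in the normal closure of $V$. Hence
\begin{equation}\label{eq:closure}
\text{$V$ is not null-homotopic, and $[d]$ is a multiple of $[V]$ in $H_1(G)$.}
\end{equation}

As in \cite{ST1}, we look in $G\times S^1$ for a vertical torus or annulus that
misses $V$. The obstacle is that the surgery need not compress a taut surface in
the relevant class. We therefore add to the class an annulus whose boundary is
parallel to $d$. This forces a compression and leaves the norm unchanged.

\begin{lemma}\label{lemma:drill}
If $\chi(G)<0$ and $G\times\{0\}$ compresses in $(G\times I)_V$, then $V$ can be
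isotoped off $c\times I$ for some non-separating curve or properly embedded arc
$c\subset G$.
\end{lemma}

\begin{proof}
Choose $d$ as above, in the interior of $G$. Since $H_1(G)$ has rank at least
two, some non-zero class in $H_1(G,\bdd G)$ has zero intersection number with
$V$. By \eqref{eq:closure} it also has zero intersection number with $d$, so it
is represented by an oriented $1$-manifold $b$ disjoint from $d$.

Regard $G\times I$ as a subset of $G\times S^1$, with $S^1=\R/4\Z$, and put
\[ Z=G\times S^1-\eta(d\times\{-2,-1\}),\qquad X=Z-\eta(V). \]
None of the three deleted curves is null-homotopic in the irreducible manifold
$G\times S^1$, so $X$ is irreducible. Consider the disjoint surfaces
\[ A=(d\times[-2,-1])\cap Z,\qquad B=b\times S^1 \]
in $Z$. Their components are annuli and tori. The annulus $A$ misses $V$, and so
represents a class $\alpha\in H_2(X,\bdd X)$ of norm zero. Since $B\cdot V=0$,
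tubing $B$ along arcs of $V$ gives a surface in $X$ that misses all three new
boundary tori. Let $\beta$ be its class.

Take a taut representative $S$ of $\alpha+\beta$ that misses $\bdd\eta(V)$. On
the torus $\bdd\eta(d\times\{-1\})$, the boundary of $S$ is homologous to that
of $A$. So some component of $\bdd S$ is parallel in $X$ to $d\times\{0\}$. This
curve is null-homotopic in $Z_V$. It is not null-homotopic in $S$, because it is
not null-homotopic in $G\times S^1$. Thus $S$ compresses in $Z_V$, and by
Theorem \ref{thm:filling} it is norm minimizing in $Z$. There it is homologous
to $A\cup B$, so $\chi_-(S)=0$. In $X$ we conclude that
\[ x(\beta)\le x(\alpha+\beta)+x(\alpha)=0. \]

Now take a taut representative of $\beta$ that misses the three new boundary
tori, and view it in $G\times S^1$. It represents $[B]\ne0$, so it has a
non-separating component $R$. We have $\chi(R)\ge0$ and $R\cap V=\emptyset$. All
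spheres and disks in $G\times S^1$ separate, so $R$ is a torus or annulus that
can be neither compressed nor $\bdd$-compressed. Such a surface is isotopic to a
union of circle fibers or to a surface transverse to them (\cite{Wa}, or
\cite[Section 1.2]{Ha}). A transverse surface covers $G$ and so has $\chi<0$.
Hence $R$ is isotopic to $c\times S^1$, with $c$ non-separating, and the ambient
isotopy carries $V$ off $c\times S^1$. Lift this isotopy of $V$ to $G\times\R$,
and squeeze the second factor so that it takes place in $G\times I$.
\end{proof}

Repeating the lemma recovers the main theorem of \cite{ST1}. The last paragraph
of the proof is the argument given there for an annulus.

\begin{prop}\label{prop:level}
If $\chi(G)<0$ and $G\times\{0\}$ compresses in $(G\times I)_V$, then $V$ is
isotopic to a non-trivial curve in $G\times\{\frac12\}$, and the surgery slope
is the framing given by that surface.
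\end{prop}

\begin{proof}
By Lemma \ref{lemma:drill} we may assume $V\subset G'\times I$, where $G'$ is
$G$ cut along $c$. Suppose that $\pi_1(G'\times\{0\})$ injects into
$\pi_1((G'\times I)_V)$. The groups $\pi_1(G\times\{0\})$ and
$\pi_1((G\times I)_V)$ are HNN extensions of these two groups along the same two
copies of $\pi_1(c)$. Reduced words therefore map to reduced words, and
$\pi_1(G\times\{0\})$ injects by Britton's lemma. This contradicts the
hypothesis. So $G'\times\{0\}$ compresses in $(G'\times I)_V$, and we can go on
cutting as long as $\chi<0$.

Cutting along a curve lowers the genus and preserves $\chi$. Cutting along an
arc raises $\chi$ by one and does not raise the genus. The process thus ends
with $V$ in a solid torus $U=G_0\times I$, where $G_0\subset G$ is a
$\pi_1$-injective annulus whose core $d\times\{0\}$ bounds a disk in $U_V$.

By \eqref{eq:closure}, $V$ generates $H_1(U)$. Hence
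$H_1(\bdd\eta(V))\to H_1(U-\eta(V))$ is an isomorphism, and $H_1(U_V)\cong\Z$.
Theorem \ref{thm:solid} shows that $V$ is a closed braid. It has one strand, so
it is a core of $U$. Then $U-\eta(V)$ is a product $T^2\times I$, and
$d\times\{0\}$ bounds a disk in $U_V$ only if it is parallel to the surgery
slope.
\end{proof}

\begin{cor}\label{cor:fiber}
If $V\subset M$ is a knot with $M_V\cong\Y$, then $V$ is isotopic to a
non-trivial curve in a fiber, and the surgery slope is the framing given by the
fiber.
\end{cor}

\begin{proof}
The group $H_1(M)/[V]$ is the quotient of $H_1(M_V)\cong\Z^2$ by one element, so
it is infinite. As $H_1(M)\cong\Z$, this means $[V]=0$. The knot does not lie in
a ball, for then $\pi_1(M)\supset\pi_1(F)$ would embed in the free group
$\pi_1(M_V)$. So the exterior of $V$ is irreducible.

Tube a fiber along $V$ to get a closed surface in the exterior, and let $S$ be a
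closed taut surface in its class. It compresses in $\Y$, so by Theorem
\ref{thm:filling} it is incompressible in $M$. Some component of $S$ is
non-separating in $M$, and therefore represents a generator $\pm[F]$ of
$H_2(M)\cong\Z$. An incompressible surface in the class of a fiber is isotopic
to the fiber \cite[Section 3]{Th}. Thus we may assume that $V$ misses a fiber,
and cut along it to get $V\subset F\times I$. The fiber compresses in $M_V$, so
one end of $F\times I$ compresses in $(F\times I)_V$. Apply Proposition
\ref{prop:level}.
\end{proof}

\section{The Heegaard viewpoint: a curve and its image}\label{sect:heegaard}

Write $M=F\times I/(y,1)\sim(h(y),0)$. Let $c$ be a non-trivial curve in the
fiber $F\times\{0\}$, let $c'=h^{-1}(c)$, and let $M_c$ be the surgery on $c$
with the framing given by the fiber. Two meridian disks divide the new solid
torus into a pair of $2$-handles, one on each side of the fiber. So $M_c$ has
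the following description, called the Surgery Principle in \cite{ST2}. Form
\[ N=(F\times I)\cup(\text{$2$-handle along }c\times\{0\})
\cup(\text{$2$-handle along }c'\times\{1\}), \]
and glue its upper boundary $\bdd_1N$ to its lower boundary $\bdd_0N$ by the map
induced by $h$. Each $\bdd_iN$ consists of one or two tori. The surface
$F\times\{\frac12\}$ is a Heegaard surface for $N$, dividing it into compression
bodies $C_0\supset\bdd_0N$ and $C_1\supset\bdd_1N$.

We need the version of Haken's lemma for disks.

\begin{thm}[{Casson--Gordon \cite[Lemma 1.1]{CG}}]\label{thm:haken}
If a compact $3$-manifold with a Heegaard splitting has compressible boundary,
then some compressing disk for the boundary meets the Heegaard surface in a
single circle.
\end{thm}

The next lemma is a standard outermost arc argument; compare
\cite[Section 4]{GST}.

\begin{lemma}\label{lemma:body}
Let $C$ be obtained from $F\times I$ by attaching a $2$-handle to one end along
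a non-separating curve $c$. Let $e$ be a curve in the other end $F=\bdd_+C$.
\begin{enumerate}
\item If $e$ bounds a disk in $C$, or cobounds an annulus with a non-trivial
curve in the torus $T=\bdd_-C$, then $e$ can be isotoped off $c$ in $F$.
\item If $e$ bounds a disk in $C$ and is non-separating, then it is isotopic to
$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset C$ be the disk bounded by $c$. Cutting along $E$ leaves
$T\times I$, with two copies $E_\pm$ of $E$ in $T\times\{1\}$. Put $e$ in
minimal position with respect to $c$, and let $D$ be the given disk or annulus.
Circles of $D\cap E$ bound disks in $D$, and can be removed by disk swaps.

Suppose $e$ meets $c$. Every arc of $D\cap E$ has both ends on $e$, so an
outermost one cuts off a disk from $D$ that lies in $T\times I$. Its boundary
consists of an arc in $E_+$, say, and an arc $\delta\subset e$. This boundary is
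null-homotopic in $T$, so $\delta$ and an arc of $\bdd E_+$ bound a disk in
$T\times\{1\}-\operatorname{int}E_+$. By minimality this disk contains $E_-$,
and each arc of $e$ that leaves $\bdd E_-$ ends on $\bdd E_+$. Counting the ends
of $\delta$, we find that $e$ meets $\bdd E_+$ more often than $\bdd E_-$. This
is impossible, since both are copies of $c$. That proves (1).

In case (2), the curve $e$ now lies in $T\times\{1\}-E_\pm$. It is
null-homotopic in $C$, so it bounds a disk in $T\times\{1\}$. Because $e$ does
not separate $F$, this disk contains exactly one of $E_\pm$.
\end{proof}

\begin{prop}\label{prop:disjoint}
If $M_c\cong\Y$, then $c$ is non-separating and $h(c)$ can be isotoped off $c$
in $F$.
\end{prop}

\begin{proof}
It is enough to show that $c$ and $c'$ are non-separating and can be made
disjoint, a statement that is symmetric in the two curves. The surface $\bdd_0N$
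compresses in $\Y$, so $\bdd N$ compresses in $N$. By Theorem \ref{thm:haken},
some compressing disk $D$ meets $F\times\{\frac12\}$ in one circle $e$. By
symmetry assume $\bdd D\subset\bdd_0N$. Then $D\cap C_0$ is an annulus and
$D\cap C_1$ is a disk.

The curve $\bdd D$ is non-trivial in a torus, and $H_1(\bdd_0N)\to H_1(C_0)$ is
injective. Hence $[e]\neq0$ in $H_1(F)$. But $[e]$ lies in the kernel of
$H_1(F)\to H_1(C_1)$, which is generated by $[c']$. So $e$, $c'$ and $c=h(c')$
are all non-separating. Lemma \ref{lemma:body} applied to $C_1$ shows that $e$
is isotopic to $c'$. Applied to $C_0$, it shows that $e$ can be isotoped off
$c$.
\end{proof}

\section{Curves in the fiber that surger to $\Y$}\label{sect:square}

It remains to bring in the symmetry of the square knot, which we do by the
geodesic argument of \cite{GS}. Fix a hyperbolic metric on $F$ that is invariant
under $h$, and so under $\sigma=h^3$ and $\rho=h^4$. In genus two the
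hyperelliptic involution preserves every simple closed geodesic \cite{HS}. Hence
\begin{equation}\label{eq:geodesic}
h^{\pm1}(c)=\rho^{\pm1}(c)\quad\text{for every simple closed geodesic }c.
\end{equation}

\begin{lemma}\label{lemma:lift}
If $c\subset F$ is non-separating and $h(c)$ can be isotoped off $c$, then $c$
is isotopic to a curve that $p$ maps homeomorphically onto an essential curve in
$P$.
\end{lemma}

\begin{proof}
Take $c$ to be a geodesic. By \eqref{eq:geodesic}, $\rho(c)$ is either equal to
$c$ or disjoint from it. Since $F/\rho$ is a sphere, $1+\rho+\rho^2=0$ on
$H_1(F)$. If $\rho(c)=c$, then $\rho$, having odd order, preserves the
orientation of $c$. This gives $3[c]=0$, a contradiction. So $c$, $\rho(c)$ and
$\rho^2(c)$ are pairwise disjoint, and $p$ embeds $c$ in $P$. The image is
essential, because a disk with at most one branch point is covered by disks.
\end{proof}

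For the converse we decompose $N$ as in \cite[Section 5]{ST2}, and keep track of
the meridians.

\begin{lemma}\label{lemma:converse}
If $p$ maps $c\subset F$ homeomorphically onto an essential curve in $P$, then
$M_c\cong\Y$.
\end{lemma}

\begin{proof}
Each of the two disks bounded by $p(c)$ contains two branch points. Its preimage
is therefore connected, has Euler characteristic $3-2\cdot2=-1$, and is bounded
by the three curves $c$ and $\rho^{\pm1}(c)$. So these curves cut $F$ into two
pairs of pants, each bounded by all three. The same is true of their geodesic
representatives. By \eqref{eq:geodesic} we may thus assume that $c$, $h(c)$ and
$c'=h^{-1}(c)$ are disjoint, and that no two of them together separate $F$.

The annuli $c'\times I$ and $c\times I$, capped off by the cores of the
$2$-handles, are disjoint disks in $N$. They are bounded by
$c'\times\{0\}\subset\bdd_0N$ and $c\times\{1\}\subset\bdd_1N$. Cutting $N$
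along them leaves $\Sigma\times I$, where $\Sigma$ is the four-holed sphere
$F-\eta(c\cup c')$, with a $2$-handle attached along each boundary curve of
$\Sigma$. This is $S^2\times I$. So $N$ is $S^2\times I$ with one $1$-handle on
each side. In other words, $N$ is the connected sum of two solid tori, with
meridians $c'\times\{0\}$ and $c\times\{1\}$.

The gluing $\bdd_1N\to\bdd_0N$ takes the second meridian to $h(c)\times\{0\}$.
That curve is disjoint from the first meridian, and hence parallel to it in the
torus $\bdd_0N$. So the two solid tori are glued to form $S^1\times S^2$. The
sphere of the connected sum becomes non-separating, and supplies a second
summand $S^1\times S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A generic isotopy of $V$ in $M$ crosses the knot dual to $Q$ finitely often, and
each crossing is a handle slide of $V$ over $Q$. Conversely, every such slide is
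an isotopy in $M$.

Assume (1). By Corollary \ref{cor:fiber}, Proposition \ref{prop:disjoint} and
Lemma \ref{lemma:lift}, $V$ is isotopic in $M$ to a curve $c\subset F$ that $p$
maps homeomorphically onto an essential curve in $P$. Move $p(c)$ within $P$ off
the image of the small capping disk, and lift this isotopy. Then $c\subset F_-$,
which gives (2).

Assume (2), and let $c\subset F_-$ be the resulting curve. It has linking number
zero with $Q$. Let $n$ be the framing that $F_-$ induces on $c$ in $S^3$. Then
$H_1(M_c)\cong\Z\oplus\Z/n\Z$, while $M_c\cong\Y$ by Lemma \ref{lemma:converse}.
Hence $n=0$, and the $0$-framed surgery on $Q\cup c$ is $\Y$. Since $Q$ has
framing zero and linking number zero with $c$, reversing the slides changes
neither the linking number nor the framings. This gives (1).
\end{proof}

\emph{Remark:} The curves in (2) are easy to list, as observed in \cite{GS}. The
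fixed points of $\rho$ are the poles of the two spheres. The two north poles lie
in the fiber of one trefoil summand, and the two south poles in the fiber of the
other. The homomorphism $H_1(P)\to\Z/3\Z$ that defines the covering takes
opposite values on small loops about north and south poles. So an essential
curve in $P$ lifts homeomorphically exactly when it has one branch point from
each trefoil on each side.

\end{document}
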